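\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\title{\it Relative Manin-Mumford for semi-abelian surfaces\\ by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\maketitle

\noindent
{\it Abstract}.\,- Bertrand, Masser, Pillay and Zannier determined the sections of a one-parameter family of semi-abelian surfaces which take infinitely many torsion values. We give a short and elementary proof of their theorem, in full. The box principle and the product formula force such a section, unless its elliptic projection is torsion, to lie in the maximal compact subgroup of every fiber. The sections with this property are then found by linear algebra and the monodromy of elliptic periods. No point counting, lower bound for Galois orbits, equidistribution theorem or Ax-type theorem is used.

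\tableofcontents

\section{Introduction}

\subsection{Torsion values of a section}

Fix an irreducible curve $S$ over $\Qb\subset\C$, an elliptic scheme $E/S$, and an extension
$$0\longrightarrow \G_m\longrightarrow G\stackrel{\pi}{\longrightarrow} E\longrightarrow 0$$
of group schemes over $S$. To a section $s$ of $G/S$, defined over $\Qb$, we attach the set
$$T_s=\{\lambda\in S(\C): s(\lambda)\hbox{ has finite order in }G_\lambda\}.$$
It parametrizes the intersection of the curve $s(S)$ with the torsion of the fibers. We use the same notation for sections of $E/S$.

\medskip
\noindent
{\bf Question}: {\it for which sections $s$ is $T_s$ infinite?}

\medskip
The relative Manin-Mumford principle suggests that such a section should factor through a strict subgroup scheme, that is, a closed subgroup scheme other than $G$. The background is as follows.

\smallskip
i) For a constant family $G$, this is a case of Hindry's theorem \cite{Hi}.

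ii) The analogue for abelian schemes is true. The first case was treated by Masser and Zannier \cite{MZ}, and the general one by Gao and Habegger \cite{GaH}.

iii) For general $G$ it is false. Bertrand \cite{B2} found counterexamples, the Ribet sections, whose definition is recalled below.

\smallskip
\noindent
The complete answer is due to Bertrand, Masser, Pillay and Zannier \cite{BMPZ}. Our purpose is to give a simpler proof of it.

\medskip
\noindent
{\bf Main Theorem} (\cite{BMPZ}). {\it Let $S$, $E$, $G$ and $s$ be as above.

\smallskip
\noindent
{\bf (A)} If $T_s$ is infinite, then one of the following holds:

i) $s$ is a Ribet section;

ii) $s$ factors through a strict subgroup scheme of $G/S$.

\smallskip
\noindent
{\bf (B)} The sections with $T_s$ infinite are exactly the Ribet sections, the torsion sections, and the non-isoconstant sections of strict subgroup schemes.}

\medskip
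As in \cite{BMPZ}, the words ``constant'', ``isoconstant'' and ``Ribet'' are understood up to removing finitely many points from $S$ and passing to a finite cover. Isoconstant sections are spelled out in \S 2.1.

Here is the definition of Ribet sections. Identify $E$ with its dual by $P\mapsto (P)-(0)$. The class of the extension $G$ is then a section $q\in E(S)$. If $\cal P$ denotes the Poincar\'e torsor on $E\times_SE$, the sections of $G$ above a given $p\in E(S)$ are the trivializations of $(p,q)^*\cal P$. Suppose that $E=E_0\times S$. Then $G$ is the pull-back, by $q:S\to E_0$, of the universal extension of $E_0$ by $\G_m$, which is a group scheme over the base $E_0$. Suppose further that $\alpha\in 2\End(E_0)$ is non-zero and purely imaginary. The torsor $(\alpha,{\rm id})^*\cal P$ on $E_0$ is trivial \cite[Prop.~3.1]{BE}. So the universal extension has a unique section $r_\alpha$ which lies above $\alpha$ and whose value at the origin is the neutral element. We put
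$$s_\alpha=q^*r_\alpha\in G(S),\qquad\hbox{so that}\qquad \pi\circ s_\alpha=\alpha q,\quad Ns_\alpha=s_{N\alpha}.$$
One calls $s$ a {\it Ribet section} if $q$ is not constant and a non-zero multiple of $s$ equals some $s_\alpha$.

\subsection{The viewpoint of maximal compact subgroups}

The proof in \cite{BMPZ} follows the method of \cite{MZ}. It compares lower bounds for the degrees of torsion points, which come from transcendence theory, with Pila's upper bound for rational points on a real analytic surface. This requires a zero estimate, and a statement of algebraic independence which is proved in six cases from differential Galois theory and theorems of Ax and Andr\'e. Recently, Nguyen-Dang \cite{ND} has treated semi-abelian schemes of any dimension, in the formulation of Gu and Huang \cite{GuH}. That preprint relies on \cite{GaH}, on the adelic intersection theory of Yuan and Zhang, on the monodromy of variations of mixed Hodge structures, and on mixed Ax-Schanuel.

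We retain only two consequences of the relation $\lambda\in T_s$. The point $\pi(s(\lambda))$ is torsion, and $s(\lambda)$ lies in the maximal compact subgroup of $G_\lambda(\C)$. This subgroup has real codimension one, so the second condition is a single real analytic equation $\nu_s(\lambda)=0$. It is satisfied by all the conjugates of $\lambda$ as well. We show that infinitely many torsion parameters of an elliptic section cannot have all their conjugates in a closed set of measure zero (Theorem 1), and then we solve the equation $\nu_s\equiv0$ (Theorem 2). Apart from generalities on curves and on the Poincar\'e torsor, we quote three classical facts: the monodromy property (M) of \S 2.2, and the height estimates (H1) and (H2) of \S 3.1.

\medskip
Several of the ideas come from earlier work.

\smallskip
i) For $G=\G_m\times E$, the usefulness of the unit circle is noted in \cite[p.~79]{Za} and \cite[Remark 2]{BMPZ}. Corvaja, Masser and Zannier \cite{CMZ} replace torsion by the maximal compact subgroup in constant groups. The closest precedent for our outline is \cite{ND}, where an arithmetic argument also leads to the zero set of $\nu_s$, and is followed by a separation of holomorphic and antiholomorphic variables. The latter device comes from Andr\'e, Corvaja and Zannier \cite[\S 5]{ACZ}.

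ii) The statement of Theorem 1 is not new. It follows from the equidistribution theorem of DeMarco and Mavraki \cite{DM}, whose limit measure has a density (see \cite{CDMZ}). We prove it directly, by an auxiliary function in the manner of Thue and Siegel. The argument is akin to Fekete's \cite{Fe}, and uses Taylor expansions on many small pieces, as Bombieri and Pila do \cite{BP}. The bound for the height is Silverman's \cite{Si}, and its use to keep conjugates in a compact set is taken from \cite{MZ}.

iii) The three lemmas of \S 2.3 are known, and are reproved for completeness.

\smallskip
\noindent
What we believe to be new are the proofs of Theorems 1 and 2, in \S 3.2--3.3 and \S 4.

\subsection{Plan of the paper}

\noindent
$\bullet$ In \S 2 we define $\nu_s$, state Theorems 1 and 2, and deduce the Main Theorem from them. The essential case is when $p=\pi\circ s$ is neither torsion nor constant.

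\smallskip
\noindent
$\bullet$ In \S 3 we prove Theorem 1. In the essential case it gives

\smallskip
\centerline{\bf $T_s$ infinite $\Rightarrow$ $\nu_s$ vanishes identically.}

\smallskip
\noindent
$\bullet$ In \S 4, which involves no arithmetic, we prove Theorem 2. Up to translation by a constant section of $\G_m$, it gives

\smallskip
\centerline{\bf $\nu_s$ vanishes identically $\Rightarrow$ $q$ is torsion or $s$ is a Ribet section.}

\section{Reformulation of the Main Theorem}

\subsection{The sections $p$ and $q$}

Throughout, $p=\pi\circ s$, and $q$ is the class of $G$. The group law of $G$ is written additively. The finiteness of $T_s$ is unaffected if we remove finitely many points from $S$, pass to a finite cover, or replace $s$ by a non-zero multiple. So we assume that $S$ is smooth, and that $E=E_0\times S$ if $E$ is {\it isoconstant}, i.e. if its $j$-invariant is constant. Only in that case can a section of $E$ be called {\it constant}.

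If $Nq=0$ with $N\geq1$, the $N$-th power map of $\G_m$ extends to a unique homomorphism $\chi:G\to\G_m$. We shall obtain Conclusion (ii) in one of two forms: either $Np=0$, or $Nq=0$ and $\chi(s)^m=1$ for some $m\geq 1$. These identities descend to the original base curve, where they place $s$ in $\ker(N\pi)$ or in $\ker(\chi^m)$.

Conversely, suppose that $s$ factors through a strict subgroup scheme. The generic fiber of the latter has dimension at most $1$. So after shrinking $S$, a non-zero multiple of $s$ is
\begin{itemize}
\item[(a)] either a section $\delta$ of $\G_m$,
\item[(b)] or a section of an elliptic subscheme of $G$ which $\pi$ maps isogenously onto $E$.
\end{itemize}
The section $s$ is {\it isoconstant} if it is a torsion translate of a constant section of this subgroup. In case (a), this means that $\delta$ is constant. In case (b), it means that $p$ is torsion or constant.

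\subsection{Logarithms and the function $\nu_s$}

Over a disc in $S(\C)$, or over the universal cover, choose a basis $\omega_1,\ \omega_2=\tau\omega_1$ of the periods of $E$, with $\im\tau>0$. Lift it to periods $\varpi_1,\varpi_2$ of $G$, and let $\varpi_0$ be the period $2\pi i$ of $\G_m$. Then $\varpi_0,\varpi_1,\varpi_2$ is a $\Z$-basis of the periods of $G$, and $\varpi_0,\varpi_1$ is a $\C$-basis of each ${\rm Lie}\,G_\lambda$. Choose also a logarithm of $s$, and define holomorphic functions $u,v,w$ by
$$\varpi_2=\tau\varpi_1+v\varpi_0,\qquad \log_G s=u\varpi_1+w\varpi_0 .$$
In $E_\lambda=\C/(\Z+\Z\tau)$, the point $p$ is the class of $u$, and $q$ is the class of $v$. For the second assertion, note that $G_\lambda$ is the quotient of $\C\times\C^*$ by the subgroup generated by $(1,1)$ and $(\tau,e^{2\pi iv})$. If $\theta$ is Jacobi's odd theta function, $\theta(z-v)/\theta(z)$ is a meromorphic section of this torsor, with divisor $(v)-(0)$.

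The {\it Betti coordinates} $b_0\in\C$ and $b_1,b_2\in\R$ of $s$ are the real analytic functions defined by $\log_Gs=b_0\varpi_0+b_1\varpi_1+b_2\varpi_2$, that is,
\begin{equation}\label{betti}
u=b_1+b_2\tau,\qquad w=b_0+b_2v .
\end{equation}
The point $s(\lambda)$ is torsion if and only if all three are rational at $\lambda$. It lies in the maximal compact subgroup of $G_\lambda(\C)$ if and only if $b_0(\lambda)$ is real. We therefore put
\begin{equation}\label{nu}
\nu_s=\im b_0=\im w-\frac{\im u\,\im v}{\im\tau}.
\end{equation}
Modulo the real span of the periods, $\log_Gs$ equals $i\nu_s\varpi_0$. So $\nu_s$ does not depend on our choices, and is a real analytic function on the whole of $S(\C)$. It vanishes on $T_s$, it is additive in $s$, and $\nu_\delta=-\frac1{2\pi}\log|\delta|$ for a section $\delta$ of $\G_m$.

\medskip
The function $\tau$ is constant exactly when $E$ is isoconstant. In the other case we use the following fact.

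\medskip
\noindent
{\bf (M)} {\it If $E$ is not isoconstant, there are an integer $N\geq1$ and two loops in $S(\C)$ along which $(\omega_1,\omega_2)$ continues to $(\omega_1,\omega_2+N\omega_1)$ and to $(\omega_1+N\omega_2,\omega_2)$ respectively.}

\medskip
\noindent
Indeed, the monodromy group has finite index in $SL_2(\Z)$. This is classical for the Legendre family. After a base change, $E$ is the pull-back of that family by a non-constant morphism of curves, and the image of the induced map on fundamental groups has finite index.

\subsection{Where torsion values come from}

The first lemma is an easy case of Manin's theorem of the kernel. It concerns an arbitrary section of $E$, and so applies to $q$ and $v$ as well.

\begin{Lemma}\label{linear}
If $u=\beta_1+\beta_2\tau$ with constants $\beta_1,\beta_2\in\C$, then $p$ is torsion or constant.
\end{Lemma}

\begin{proof}
If $\tau$ is constant, so is $p$. Otherwise, continue the logarithm $\beta_1\omega_1+\beta_2\omega_2$ of $p$ along the loops of (M). It changes by $N\beta_2\omega_1$ and by $N\beta_1\omega_2$, and these must be periods. As $\omega_1$ and $\omega_2$ are linearly independent over the constants, $N\beta_1$ and $N\beta_2$ are integers. Hence $Np=0$.
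\end{proof}

The second lemma is a weak form of a count made in \cite{CDMZ}; see also \cite[p.~92]{Za}.

\begin{Lemma}\label{many}
Let $p$ be neither torsion nor constant. There is $c>0$ such that, for all large $n$, the section $np$ vanishes at no fewer than $cn^2$ points of $S(\C)$. In particular, $T_p$ is infinite.
\end{Lemma}

\begin{proof}
Fix a point $\lambda_0$ in a disc as above. The holomorphic function $u-b_1(\lambda_0)-b_2(\lambda_0)\tau$ vanishes at $\lambda_0$, and by Lemma \ref{linear} it does not vanish identically. By Rouch\'e's theorem, $u-\beta_1-\beta_2\tau$ has a zero in the disc for every $(\beta_1,\beta_2)$ in some neighbourhood of $(b_1(\lambda_0),b_2(\lambda_0))$ in $\R^2$. At such a zero we have $(b_1,b_2)=(\beta_1,\beta_2)$, so distinct pairs give distinct points. Now take the pairs which lie in $\frac1n\Z^2$.
\end{proof}

The third lemma is the result of \cite{B2}. Other proofs are in \cite{BE} and \cite[Appendix I]{BMPZ}; ours is a variant of the latter.

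\begin{Lemma}\label{ribet}
Let $E=E_0\times S$ and $\alpha$ be as in \S 1.1. If $q(\lambda)$ is torsion, then so is $s_\alpha(\lambda)$.
\end{Lemma}

\begin{proof}
It is enough to treat $S=E_0$, $q={\rm id}$, $s=r_\alpha$. We work on the universal cover of $E_0$. At the origin, $G$ splits and $s$ is the neutral element, so we can arrange that $u,v,w$ vanish there. Then $u=\alpha v$. Since $\alpha$ is purely imaginary, (\ref{nu}) becomes
$$\nu_s=\im\Big(w-\frac{\alpha v^2}{\tau-\bar\tau}\Big).$$
Thus $\nu_s$ is harmonic on the compact curve $E_0$, hence constant. The holomorphic function in brackets is then constant too, and it vanishes at the origin. So $w=\alpha v^2/(\tau-\bar\tau)$.

Above a torsion point of $E_0$, the number $v$ lies in the imaginary quadratic field $\Q(\tau)=\Q+\Q\tau$, and therefore so do $u$ and $w$. By (\ref{betti}), $b_1$ and $b_2$ are rational, and $b_0\in\Q(\tau)$. But $b_0$ is real, because $\nu_s=0$. So $b_0$ is rational as well.
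\end{proof}

\subsection{Two statements which imply the Main Theorem}

If $p$ is not torsion and is defined over a number field, the points of $T_p$ are algebraic, since they are zeros of the non-zero sections $np$. Sets of measure zero in $S(\C)$ are defined by means of Lebesgue measure in local coordinates.

\begin{Theorem}
Let $S$, $E$ and $p\in E(S)$ be defined over a number field $k\subset\C$, with $p$ neither torsion nor constant. Let $T$ be a subset of $T_p$ which is stable under ${\rm Gal}(\Qb/k)$. If the closure of $T$ in $S(\C)$ has measure zero, then $T$ is finite.
\end{Theorem}

\begin{Theorem}
Assume that $p=\pi\circ s$ is neither torsion nor constant, and that $\nu_s\equiv0$. Then

i) either $q$ is torsion;

ii) or $E=E_0\times S$, $q$ is not constant, and $Ns=s_\alpha+\delta$ for some $N\geq1$, some $\alpha$ as in \S 1.1, and some constant section $\delta\in\C^*$ of $\G_m$.
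\end{Theorem}

\medskip
\noindent
{\bf Theorems 1 and 2 $\Rightarrow$ Part (A)}. Suppose that $T_s$ is infinite. If $p$ is torsion, Conclusion (ii) holds. Otherwise $p$ is not constant either, since it takes a torsion value. Let $k$ be a number field over which all the data are defined. The set $T_s\subset T_p$ is stable under ${\rm Gal}(\Qb/k)$, and it lies in the closed set $\{\nu_s=0\}$. By Theorem 1, this set has positive measure. Since $\nu_s$ is real analytic and $S(\C)$ is connected, $\nu_s\equiv0$. We apply Theorem 2, and fix a point $\lambda\in T_s$.

If $q$ is torsion, take $\chi$ as in \S 2.1. It maps compact subgroups into the unit circle, so the holomorphic function $\chi(s)$ has modulus $1$ and is constant. Its value at $\lambda$ is a root of unity. This is Conclusion (ii).

Otherwise $Ns=s_\alpha+\delta$, and $q$ is not constant. The point $\alpha q(\lambda)=Np(\lambda)$ is torsion, hence so is $q(\lambda)$, and so is $s_\alpha(\lambda)$ by Lemma \ref{ribet}. Therefore $\delta$ has finite order $m$, and $mNs=s_{m\alpha}$. This is Conclusion (i). \qed

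\medskip
\noindent
{\bf Part (A) $\Rightarrow$ Part (B)}. If $s$ is a Ribet section, the non-constant map $q:S\to E_0$ takes infinitely many torsion values, and $T_s$ is infinite by Lemma \ref{ribet}. By Part (A), it remains to examine the cases (a) and (b) of \S 2.1. In case (a), $T_s$ is the set where $\delta$ is a root of unity. In case (b), $T_s=T_p$. So if $s$ is not isoconstant, $T_s$ is infinite; in case (b) this is Lemma \ref{many}. If $s$ is isoconstant, then $T_s=S(\C)$ when $s$ is torsion, and $T_s$ is empty otherwise. \qed

\section{The arithmetic step: proof of Theorem 1}

After shrinking $S$, we may assume that it is affine and that $E$ has an equation $y^2=x^3+a_4x+a_6$ with $a_4,a_6\in k[S]$. By Noether normalization there is a finite morphism $t:S\to\mathbb A^1$ over $k$. Let $d$ be its degree. For $n\geq 1$, put
$$x_n=x(np)\in k(S).$$
The zeros of $np$ are poles of $x_n$, so Lemma \ref{many} gives
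\begin{equation}\label{deg}
\deg x_n\geq cn^2\qquad\hbox{for all large }n.
\end{equation}
We shall build a polynomial in $t$ and $x_n$ which vanishes at all but finitely many points of $T$. This is possible because the degree of $x_n$ grows like $n^2$, while its derivative grows only like $n$, and the heights of its values on $T_p$ do not grow at all.

\subsection{Bounded heights}

Let $h$ be the absolute logarithmic Weil height on $\mathbb P^1(\Qb)$. We use two standard estimates.

\medskip
\noindent
{\bf (H1)} (\cite{Zi}) {\it There is an absolute constant $c_0$ such that $h(x(P))\leq c_0(1+h(a_4)+h(a_6))$ for every torsion point $P$ of an elliptic curve $y^2=x^3+a_4x+a_6$ over $\Qb$.}

\smallskip
\noindent
{\bf (H2)} (\cite[Prop.~B.3.5]{HS}) {\it If $f$ and $g$ are non-constant rational functions on a curve over $\Qb$, then $h(g(\lambda))/h(f(\lambda))\to\deg g/\deg f$ as $h(f(\lambda))\to\infty$.}

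\medskip
\noindent
The first one is a consequence of the duplication formula, which gives $h(x(2P))\geq4h(x(P))-O(1+h(a_4)+h(a_6))$. One applies this to a multiple of $P$ for which the height of $x$ is largest.

\begin{Lemma}\label{height}
There is $C>0$ such that $h(t(\lambda))\leq C$ and $h(x_n(\lambda))\leq C$ for all $\lambda\in T_p$ and all $n\geq1$.
\end{Lemma}

\begin{proof}
Since $a_4$ and $a_6$ are integral over $k[t]$, their values at $\lambda$ have height $O(1+h(t(\lambda)))$. So (H1), applied to $np(\lambda)$, gives
$$h(x_n(\lambda))\leq c_1\big(1+h(t(\lambda))\big)\qquad(\lambda\in T_p),$$
with $c_1$ independent of $n$ and $\lambda$. By (\ref{deg}), there is an $n$ with $\deg x_n>c_1d$. For this $n$, the inequality and (H2) show that $h(t(\lambda))$ is bounded on $T_p$. The same inequality then bounds $h(x_n(\lambda))$ for every $n$.
\end{proof}

\subsection{An auxiliary function}

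\begin{Lemma}\label{aux}
Let $Z\subset S(\C)$ be a compact set of measure zero, and let $M>0$. There are integers $n,A\geq1$ and a non-zero rational function
$$F=\sum_{0\leq i,j<A}c_{ij}\,t^ix_n^j,\qquad c_{ij}\in\Z,\quad|c_{ij}|\leq2^A,$$
such that $|F|\leq e^{-MA}\max(1,|x_n|)^A$ at every point of $Z$ which is not a pole of $x_n$.
\end{Lemma}

\begin{proof}
We let $n$ tend to infinity and put $A=\lfloor cn^2/d\rfloor$.

\smallskip
{\it The monomials are independent.} We have $[\C(S):\C(t,x_n)]\leq d$. By (\ref{deg}), the degree of $t$ over $\C(x_n)$ is therefore at least $A$. So the $A^2$ functions $t^ix_n^j$ are linearly independent over $\C$.

\smallskip
{\it Covering $Z$.} We claim that there are $J=o(A)$ coordinate discs with the following properties. The concentric discs of half the radius cover $Z$. On all the discs $|t|\leq R$, where $R\geq1$ does not depend on $n$. On each disc, either $|x_n|\leq2$ throughout or $|1/x_n|\leq2$ throughout.

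Cutting $Z$ into finitely many compact pieces, we may assume for this claim that it lies in the interior of a closed coordinate disc $\Delta$. The map
$$X:\Delta\times(\R/\Z)^2\to\mathbb P^1(\C),\qquad X(\lambda,\beta_1,\beta_2)=x\big(\exp_{E_\lambda}(\beta_1\omega_1+\beta_2\omega_2)\big),$$
is smooth on a compact space, hence Lipschitz for the spherical metric. Moreover $x_n(\lambda)=X(\lambda,nb_1(\lambda),nb_2(\lambda))$. So $x_n$ has Lipschitz constant $O(n)$ on $\Delta$. Consequently there is $\rho>0$, independent of $n$, such that the alternative on $x_n$ holds on every disc of radius $\rho/n$ in $\Delta$.

Draw a square grid of mesh $\rho/2n$. The squares which meet $Z$ lie within distance $\rho/n$ of $Z$. Since $Z$ is compact and has measure zero, their total area tends to $0$, so their number is $o(n^2)=o(A)$. For large $n$, the discs of radius $\rho/n$ about their centres lie in $\Delta$, and they have the required properties.

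\smallskip
{\it The box principle.} Put $B=16R$, fix an integer $m$ with $2^m\geq8Be^M$, and put $L=mA$. Consider the $2^{A^3}$ functions $F$ whose coefficients satisfy $0\leq c_{ij}<2^A$. Rescale each of the $J$ discs to $|z|<1$. On it, set $F^*=F$ if $|x_n|\leq 2$ throughout, and $F^*=F/x_n^A$ otherwise. Then $F^*$ is holomorphic, and
$$|F^*|\leq A^2\,2^AR^A2^A\leq B^A.$$
By Cauchy's inequality, its Taylor coefficients at $z=0$ are bounded by $B^A$.

For each disc, take the real and imaginary parts of the first $L$ Taylor coefficients of $F^*$, and record the intervals $[\ell\,2^{-L},(\ell+1)2^{-L})$, $\ell\in\Z$, in which they lie. The number of possible records is at most
$$(4B^A2^L)^{2LJ}=\exp\big(O(A^2J)\big)=\exp\big(o(A^3)\big).$$
For large $n$, this is less than $2^{A^3}$, so two of our functions have the same record. Let $F$ now be their difference. It is non-zero, and $|c_{ij}|\leq2^A$. On each disc, the first $L$ Taylor coefficients of $F^*$ have modulus at most $2^{1-L}$, and the others at most $2B^A$. Hence for $|z|\leq\frac12$,
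$$|F^*(z)|\leq4\cdot2^{-L}+4B^A2^{-L}\leq(8B\,2^{-m})^A\leq e^{-MA}.$$
These half discs cover $Z$, and the lemma follows.
\end{proof}

\subsection{The product formula}

Let $\kappa=[k:\Q]$, let $C$ be as in Lemma \ref{height}, and put
$$Z=\overline T\cap\{|t|\leq e^{2\kappa C}\},$$
where $\overline T$ is the closure of $T$ in $S(\C)$. This set has measure zero, and it is compact because $t$ is finite. Apply Lemma \ref{aux} with some $M>2\kappa(2C+\log8)$. We claim that every $\lambda\in T$ is a pole of $x_n$ or a zero of $F$. Since there are finitely many such points, this will prove Theorem 1.

Suppose that $\lambda\in T$ is neither, and let $D=[k(\lambda):\Q]$. Of the $D$ embeddings $\sigma:k(\lambda)\to\C$, exactly $D/\kappa$ are the identity on $k$, and for these $\sigma\lambda\in T$. Since $h(t(\lambda))\leq C$, at most $D/2\kappa$ embeddings satisfy $|\sigma(t(\lambda))|>e^{2\kappa C}$. So at least $D/2\kappa$ embeddings fix $k$ and send $\lambda$ into $Z$. Call them {\it good}.

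At each finite place and at each complex embedding of $k(\lambda)$, we have
$$|F(\lambda)|\leq\varepsilon\,\max(1,|t(\lambda)|)^A\max(1,|x_n(\lambda)|)^A.$$
Here we can take $\varepsilon=1$ at the finite places, $\varepsilon=e^{-MA}$ at the good embeddings, and $\varepsilon=8^A\geq A^22^A$ at the other embeddings. The product formula for $F(\lambda)\neq0$ now gives
$$0\leq A\Big(h(t(\lambda))+h(x_n(\lambda))+\log8-\frac M{2\kappa}\Big)\leq A\Big(2C+\log8-\frac M{2\kappa}\Big)<0.$$
This contradiction proves the claim. \qed

\section{The geometric step: proof of Theorem 2}

By (\ref{nu}), the hypothesis $\nu_s\equiv0$ says that on every disc
\begin{equation}\label{key}
(w-\bar w)(\tau-\bar\tau)=(u-\bar u)(v-\bar v).
\end{equation}

\subsubsection*{Case 1: $E$ is not isoconstant}

We show that $q$ is torsion. With $\phi=w\tau-uv$, the relation (\ref{key}) expands to
$$(\phi+\bar\phi)-(\tau\bar w+w\bar\tau)+(u\bar v+v\bar u)=0.$$
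In other words, the holomorphic map $f=(1,\phi,\tau,w,u,v)$ satisfies $H(f,f)=0$ for a non-degenerate hermitian form $H$ on $\C^6$. Write $f=\sum f_jz^j$ in a local coordinate. Then $\sum H(f_i,f_j)z^i\bar z^j$ vanishes identically, so all the $H(f_i,f_j)$ are zero. The span of the vectors $f_j$ is thus contained in its own orthogonal, and has dimension at most $3$. Equivalently,

\smallskip
\centerline{\it the six functions $1,\phi,\tau,w,u,v$ span a $\C$-vector space of dimension at most $3$.}

\smallskip
\noindent
Since $\tau$ is not constant and $p$ is not torsion, Lemma \ref{linear} shows that $1,\tau,u$ are linearly independent. So $v$, $w$ and $\phi$ are linear combinations of $1,\tau,u$. If $u$ does not occur in the expression of $v$, then $q$ is torsion by Lemma \ref{linear}, as required.

Suppose that it does occur. Substituting in $uv=w\tau-\phi$, we obtain an equation
\begin{equation}\label{quad}
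u^2+\ell_1(\tau)u+\ell_2(\tau)=0,
\end{equation}
where $\ell_j$ is a polynomial of degree at most $j$. Its discriminant $Q=\ell_1^2-4\ell_2$ has degree at most $2$, and $Q(\tau)=(2u+\ell_1(\tau))^2$. Since $u\notin\C+\C\tau$, the polynomial $Q$ is not a square. So (\ref{quad}) is the minimal equation of $u$ over $\C(\tau)$.

Now continue (\ref{quad}) along the first loop of (M). This replaces $\tau$ by $\tau+N$, and $u$ by $u+m_1+m_2\tau$ with $m_1,m_2\in\Z$. We get a second monic quadratic equation for $u$ over $\C(\tau)$, with discriminant $Q(\tau+N)$. It must coincide with (\ref{quad}), so $Q(\tau+N)=Q(\tau)$. Hence $Q$ is constant, and is a square after all. This contradiction settles Case 1.

\subsubsection*{Case 2: $E=E_0\times S$}

We first reduce to a projective base. The maps $p,q:S\to E_0$ extend to the smooth completion of $S$. So does $G$, as the pull-back of the universal extension by $q$. On a Zariski neighbourhood of a point at infinity, choose a regular section $s_1$ of $G$ above $p$. Then $s=s_1+\delta$ for a rational section $\delta$ of $\G_m$, and $\nu_s=0$ gives $\log|\delta|=2\pi\nu_{s_1}$. This is bounded near the point, so $\delta$ has neither a zero nor a pole there. Hence $s$ extends, and we may assume that $S$ is projective.

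We shall use the following remark twice. Let $g:S\to E_0$ be non-constant, and let $e\in E_0(\C)$. The restriction $\cal L$ of $\cal P$ to $E_0\times\{e\}$, or to $\{e\}\times E_0$, is the element of ${\rm Pic}^0(E_0)$ which corresponds to $e$. If $g^*\cal L$ is trivial, then so is its norm ${\cal L}^{\otimes\deg g}$, and $e$ is torsion.

\smallskip
Suppose that $q$ is constant. The section $s$ trivializes $(p,q)^*\cal P$, and $p$ is not constant. By the remark, $q$ is torsion.

\smallskip
Suppose that $q$ is not constant. Since $\tau$ is constant, applying $\partial^2/\partial z\,\partial\bar z$ to (\ref{key}) gives
$$u'\,\overline{v'}+\overline{u'}\,v'=0.$$
Here $du$ and $dv$ are the pull-backs by $p$ and $q$ of the standard differential on $E_0=\C/\Lambda$, where $\Lambda=\Z+\Z\tau$. So $du/dv$ is a meromorphic function on $S$ with purely imaginary values. It is therefore a purely imaginary constant $\alpha$, and $\alpha\neq0$ because $p$ is not constant.

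The periods of $dv$ on $S$ contain $(\deg q)\Lambda$, and those of $du$ lie in $\Lambda$. Hence $(\deg q)\alpha\in\End(E_0)$. After replacing $s$ by $2(\deg q)s$, we have $\alpha\in2\End(E_0)$, and $s_\alpha$ is defined. The section $s-s_\alpha$ lies above $e=p-\alpha q$, which is constant since $du=\alpha\,dv$. It trivializes $(e,q)^*\cal P$, so by the remark $e$ has finite order $N$. Then $Ns-s_{N\alpha}$ is a morphism from the projective curve $S$ to $\G_m$, that is, a constant $\delta\in\C^*$.

\smallskip
Theorem 2 is proved, and with it the Main Theorem. \qed

\end{document}
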